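\documentclass[journal,onecolumn,romanappendices]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\vmat}[1]{\mathbb{#1}}
\newcommand{\Exp}{\mathsf{E}}
\newcommand{\CN}{\mathcal{N}_{\mathbb{C}}}

\begin{document}

\title{A Short Proof of Bounded Capacity in\\ Noncoherent Massive Random Access Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits a noncoherent cellular network with infinitely many interfering cells, random user activity, and a codebook distribution common to all cells. Villacr\'es, Koch, and Vazquez-Vilar bounded its capacity uniformly in the transmit power, provided that the ratios of consecutive fading variances stay away from zero. We give a short, self-contained proof of their theorem, with a strictly smaller constant. The proof rests on two observations. First, after the cell index is shifted by one, the channel output is dominated in norm, at every time instant, by a multiple of the interference plus noise. Second, the density of the interference plus noise is nonincreasing in each of these norms. One application of the information inequality then gives the result. The new bound is also uniform in the number of users per cell, whereas the earlier one grows exponentially in this number when users are not always active.
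\end{abstract}

\section{Introduction}

\IEEEPARstart{D}{ense} wireless networks serve many devices that transmit sporadically over shared spectrum. A base station in such a network hears far more interferers than it can track, so it is natural to assume that it knows only the statistics of the fading. If all devices raise their power, then the interference rises with the useful signal. A basic question is whether a good choice of codebooks can nevertheless make the rate grow without bound.

\subsection{Research Scope and Problem Statement}

Lozano, Heath, and Andrews \cite{LHA13} showed that the rate saturates when the inputs are obtained by scaling a fixed distribution. Villacr\'es and Koch \cite{VK16} let the input distribution vary with the power. They proved that capacity is bounded for a single-antenna link with infinitely many always-active interferers, if all nodes use the same input distribution and the fading variances satisfy $\alpha_{\ell+1}\geq\rho\alpha_\ell$. Villacr\'es, Koch, and Vazquez-Vilar extended this to several antennas and random activity, first of entire cells \cite{VKV20} and then of individual users \cite{VKV25}. Our subject is the main result of the last paper, \cite[Th.~1]{VKV25}.\footnote{Statement numbers and comparisons refer to the September 2025 preprint of \cite{VKV25}; we have not checked them against the revised journal text. Pointers into \cite{VK16} refer to its arXiv version.}

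The proof in \cite{VKV25} conditions on the set of active users in the intended cell and discards the interfering cells in which these users are not all active. It then pairs the activity patterns of the first $L$ cells by a combinatorial bijection. Each resulting difference of entropies is bounded symbol by symbol with a Cauchy-type auxiliary density, as in the work of Koch and Lapidoth on multipath channels \cite{KL10}. Finally, the truncation errors are shown to vanish as $L\to\infty$.

A short argument is known in a special case. For one antenna, always-active nodes, and exactly geometric variances $\alpha_\ell=\rho^\ell$, the interference plus noise is distributed as a scaled channel output plus independent noise. This gives the bound $\log(1/\rho)$ \cite[Sec.~IV]{VK16}. For other variances the additional term is in general not independent of the output, and \cite{VK16} turns to a much longer symbol-by-symbol analysis. We show that independence is not needed, because monotonicity of the density can take its place.

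\subsection{Contributions and Organization}

The paper makes two contributions.
\begin{enumerate}
\item \textit{A Short Proof of the Converse Bound:}
We prove \cite[Th.~1]{VKV25} for all values of its parameters, including its explicit constant. The proof treats the whole block of $n$ symbols at once and uses only textbook properties of differential entropy. It requires no selection of cells, pairing of activity patterns, or truncation of the network.

\item \textit{A Ceiling Independent of the Number of Users:}
The same proof shows that capacity is at most $n_R\log\max(1/\alpha_1,1/\rho)$, where $n_R$ is the number of receive antennas. It also yields \cite[Cor.~1]{VKV25} without the exchangeability assumption made there.
\end{enumerate}

Several ingredients are borrowed. The reduction to a difference of two entropies, the shift by one cell, and the comparison of the two conditional variances all appear in \cite{VK16} for always-active nodes. Comparing entropies by combining a stochastic order with the information inequality goes back to Karlin and Rinott \cite{KR81}; see Yu \cite[Lemma~1]{Yu08}. Ebrahimi, Soofi, and Zahedi \cite{ESZ04} gave such a comparison for distributions with decreasing failure rate, and Eskenazis, Nayar, and Tkocz \cite{ENT18} applied the method to Gaussian mixtures. What we add is its application to the joint density of the entire interference block, with a two-component mixture to account for user activity.

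Section~\ref{sec:model} recalls the model. Section~\ref{sec:bounded} states the bound and compares it with those of \cite{VKV25}, and Section~\ref{sec:conclusions} concludes. The complete proofs are in the two appendices.

\section{Network Model}\label{sec:model}

We use the model and notation of \cite{VKV25}. Cell $0$ is the intended cell, and cells $\ell=1,2,\ldots$ interfere with it. Every cell has $n_T$ users, and the intended base station has $n_R$ antennas. Logarithms are natural, $\|\cdot\|$ is the Euclidean norm, and $\vect{Y}_1^n$ stands for $(\vect{Y}_1,\ldots,\vect{Y}_n)$. The circularly-symmetric complex Gaussian distribution is denoted by $\CN$.

\subsection{Channel Model and User Activity}

At time $k$, cell $\ell$ sends $\vect{X}_{\ell,k}\in\mathbb{C}^{n_T}$ and the base station observes
\begin{equation}\label{eq:channel}
\vect{Y}_k=\vmat{H}_{0,k}\vect{X}_{0,k}+\vect{W}_k,
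\qquad
\vect{W}_k\triangleq\sum_{\ell=1}^{\infty}\vmat{H}_{\ell,k}\vect{X}_{\ell,k}+\vect{Z}_k.
\end{equation}
The assumptions are as follows.
\begin{enumerate}
\item[A1.] \textit{Fading and Noise:} The $n_R\times n_T$ matrix $\vmat{H}_{\ell,k}$ has independent and identically distributed (i.i.d.) $\CN(0,\alpha_\ell)$ entries, where $\alpha_0=1$ and $\sum_\ell\alpha_\ell<\infty$. The noise is $\vect{Z}_k\sim\CN(0,\sigma^2\mathsf{I})$ with $\sigma^2>0$. All these matrices and vectors are mutually independent, and they are independent of the codewords and activities.

\item[A2.] \textit{Common Codebook Distribution:} The codewords $\tilde{\vect{X}}_{\ell,1}^n$, $\ell=0,1,\ldots$, are independent and have the same distribution $Q^n$. Under $Q^n$, the symbols may depend arbitrarily on one another, across both users and time.

\item[A3.] \textit{Random Activity:} The $u$-th entry of $\vect{X}_{\ell,k}$ is $X_{\ell,u,k}=B_{\ell,u}\tilde{X}_{\ell,u,k}$. The activities $B_{\ell,u}$ are i.i.d.\ $\mathrm{Ber}(\delta)$, independent of the codewords, and fixed throughout the block.
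\end{enumerate}
By A2 and A3, the transmitted blocks $\vect{X}_{\ell,1}^n$, \emph{with the activities included}, are i.i.d.\ in $\ell$. A cell has at least one active user with probability
\begin{equation}
q\triangleq 1-(1-\delta)^{n_T}.
\end{equation}

\subsection{Channel Capacity}

The quantity to be bounded is
\begin{equation}\label{eq:capacity}
C(\mathsf{P})\triangleq\varlimsup_{n\to\infty}\frac1n\sup_{Q^n}I(\vect{X}_{0,1}^n;\vect{Y}_1^n),
\end{equation}
where $Q^n$ ranges over the distributions with
\begin{equation}\label{eq:power}
\sum_{k=1}^n\Exp\bigl[|\tilde{X}_{\ell,u,k}|^2\bigr]\leq n\mathsf{P},\quad u=1,\ldots,n_T.
\end{equation}
In \cite{VKV25}, \eqref{eq:capacity} is written with a limit. We bound the mutual information for every $n$, so the distinction plays no role.

\section{Bounded Capacity}\label{sec:bounded}

\subsection{Main Result}

\begin{theorem}[Converse Bound]\label{thm:main}
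In the model of Section~\ref{sec:model}, let the fading variances be positive and satisfy
\begin{equation}\label{eq:ratio}
\frac{\alpha_{\ell+1}}{\alpha_\ell}\geq\rho,\quad \ell=1,2,\ldots
\end{equation}
for some $0<\rho<1$. Put $\eta_{\max}\triangleq\max(1/\alpha_1,1/\rho)$. Then, for all $\mathsf{P}>0$ and $0<\delta\leq1$,
\begin{equation}\label{eq:main}
C(\mathsf{P})\leq n_R(1-q)\log\frac1\rho+n_R\,q\log\eta_{\max}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{apx:main}.
\end{IEEEproof}

The bounds of \cite{VKV25} follow by enlarging each of the two terms in \eqref{eq:main}.

\begin{corollary}[Bounds of Villacr\'es, Koch, and Vazquez-Vilar]\label{cor:VKV}
Let
\begin{equation}\label{eq:Psi}
\Psi\triangleq\log\frac{\pi}{n_R\Gamma(n_R)}+n_R\log\frac{n_R}{e}+\frac{n_R}{2}\log\eta_{\max}+n_R\log(1+\eta_{\max}).
\end{equation}
Under the hypotheses of Theorem~\ref{thm:main},
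\begin{IEEEeqnarray}{lCl}
C(\mathsf{P})&<&n_Rn_T(1-\delta)\log\bigl(\rho^{-\frac32}\bigr)+\bigl(1-(1-\delta)^{n_T}\bigr)\Psi\label{eq:VKV-cor}\\
&\leq&n_R\bigl((2-\delta)^{n_T}-1\bigr)\log\bigl(\rho^{-\frac32}\bigr)+\bigl(1-(1-\delta)^{n_T}\bigr)\Psi.\label{eq:VKV-thm}
\end{IEEEeqnarray}
\end{corollary}
\begin{IEEEproof}
See Appendix~\ref{apx:cor}.
\end{IEEEproof}

The bound \eqref{eq:VKV-thm} is exactly that of \cite[Th.~1]{VKV25}. The bound \eqref{eq:VKV-cor} is that of \cite[Cor.~1]{VKV25}, where it was obtained only for distributions $Q^n$ that are invariant under permutations of the users.

\subsection{Comparison with the Earlier Bounds}

Observe that the right-hand side of \eqref{eq:main} never exceeds $n_R\log\eta_{\max}$, whatever $n_T$ and $\delta$ are. For $\delta<1$, the bound \eqref{eq:VKV-thm} grows exponentially in $n_T$, and \eqref{eq:VKV-cor} grows linearly. Neither growth is therefore a feature of the capacity itself.

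As an example, take $n_T=n_R=2$, $\rho=1/2$, and $\eta_{\max}=2$. Then \eqref{eq:VKV-thm} equals $3.94$ bits per channel use for $\delta=1$ and $6.70$ bits for $\delta=1/2$. Theorem~\ref{thm:main} gives $2$ bits in both cases. For $n_T=n_R=1$, $\delta=1$, and $\alpha_\ell=\rho^\ell$, it reduces to the bound $\log(1/\rho)$ of \cite[Sec.~IV]{VK16}.

We do not claim that capacity attains \eqref{eq:main}. The proof bounds the larger quantity $h(\vect{Y}_1^n)-h(\vect{W}_1^n)$, and for that quantity the constant can be attained asymptotically. Indeed, let $\delta=1$ and $\alpha_\ell=\rho^\ell$, and let all symbols have modulus $\sqrt{\mathsf{P}}$. Then $\vect{Y}_1^n$ and $\vect{W}_1^n$ are Gaussian, and
\begin{equation}
\frac1n\bigl(h(\vect{Y}_1^n)-h(\vect{W}_1^n)\bigr)
=n_R\log\frac{(1-\rho)\sigma^2+n_T\mathsf{P}}{(1-\rho)\sigma^2+\rho\,n_T\mathsf{P}}.
\end{equation}
As $\mathsf{P}\to\infty$, this tends to $n_R\log(1/\rho)$, which is the value of \eqref{eq:main} in this case.

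\section{Conclusions}\label{sec:conclusions}

The saturation of capacity established in \cite{VKV25} follows from two properties of the network: the inputs are invariant in distribution under a shift of the cell index, and the interference plus noise is a mixture of centered Gaussian vectors with conditionally independent entries. Random activity preserves both properties, so the activity patterns of the interferers never have to be examined. The argument does not address variances that violate \eqref{eq:ratio} for every $\rho>0$. In particular, it does not settle the range between exponential and double-exponential decay left open in \cite{VKV25}.

\appendices

\section{Proof of Theorem~\ref{thm:main}}\label{apx:main}

Fix $n$ and a distribution $Q^n$ satisfying \eqref{eq:power}, and let $N\triangleq n\,n_R$. By \eqref{eq:power} and $\sum_\ell\alpha_\ell<\infty$, both $\vect{Y}_1^n$ and $\vect{W}_1^n$ have finite second moments. Each is the sum of $\vect{Z}_1^n$ and a vector independent of $\vect{Z}_1^n$, so both have finite differential entropy. Conditioning reduces entropy, and $\vect{W}_1^n$ is independent of $(\vect{X}_{0,1}^n,\vmat{H}_{0,1}^n)$. Hence
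\begin{equation}\label{eq:difference}
I(\vect{X}_{0,1}^n;\vect{Y}_1^n)
\leq h(\vect{Y}_1^n)-h(\vect{Y}_1^n\,|\,\vect{X}_{0,1}^n,\vmat{H}_{0,1}^n)
=h(\vect{Y}_1^n)-h(\vect{W}_1^n).
\end{equation}
The right-hand side depends only on the two marginal distributions, which we are free to couple.

\subsection{Shifting the Cell Index}

Define the almost surely finite random variables
\begin{equation}\label{eq:K}
K_k\triangleq\sigma^2+\sum_{\ell=0}^{\infty}\alpha_{\ell}\|\vect{X}_{\ell,k}\|^2,
\qquad
\bar K_k\triangleq\sigma^2+\sum_{\ell=0}^{\infty}\alpha_{\ell+1}\|\vect{X}_{\ell,k}\|^2.
\end{equation}
Let $\vect{G}_1,\ldots,\vect{G}_n$ be i.i.d.\ $\CN(0,\mathsf{I})$ vectors in $\mathbb{C}^{n_R}$, independent of everything else, and set
\begin{equation}
\vect{U}_k\triangleq\sqrt{K_k}\,\vect{G}_k,
\qquad
\vect{V}_k\triangleq\sqrt{\bar K_k}\,\vect{G}_k.
\end{equation}
Given the inputs of all cells, the $\vect{Y}_k$ are independent and $\CN(0,K_k\mathsf{I})$. The same holds for the $\vect{W}_k$, with $\sigma^2+\sum_{\ell\geq0}\alpha_{\ell+1}\|\vect{X}_{\ell+1,k}\|^2$ in place of $K_k$. These $n$ variances have the same joint distribution as $\bar K_1,\ldots,\bar K_n$, because the blocks $\vect{X}_{\ell,1}^n$ are i.i.d.\ in $\ell$. Thus
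\begin{equation}\label{eq:laws}
\vect{Y}_1^n\stackrel{d}{=}\vect{U}_1^n
\qquad\text{and}\qquad
\vect{W}_1^n\stackrel{d}{=}\vect{V}_1^n.
\end{equation}

Let $S\triangleq\eta_{\max}$ if some user of cell $0$ is active, and $S\triangleq1/\rho$ otherwise. Then $K_k\leq S\bar K_k$ holds term by term in \eqref{eq:K}. For $\sigma^2$ and for $\ell\geq1$, this follows from $S\geq1/\rho>1$ and \eqref{eq:ratio}. For $\ell=0$, either $\vect{X}_{0,k}=\vect{0}$, or else $S\alpha_1=\eta_{\max}\alpha_1\geq1=\alpha_0$. Consequently,
\begin{equation}\label{eq:domination}
\bigl\|\vect{U}_k/\sqrt S\bigr\|\leq\|\vect{V}_k\|,\quad k=1,\ldots,n.
\end{equation}

\subsection{Applying the Information Inequality}

The density of $\vect{V}_1^n$ on $\mathbb{C}^N$ is
\begin{equation}\label{eq:f}
f(\vect{v}_1^n)=\Exp\left[\prod_{k=1}^n\frac{\exp\bigl(-\|\vect{v}_k\|^2/\bar K_k\bigr)}{(\pi\bar K_k)^{n_R}}\right].
\end{equation}
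It is positive, bounded, and a nonincreasing function of each $\|\vect{v}_k\|$. For every $s>0$, the dilation $s^{-N}f(\cdot/\sqrt s)$ is again a probability density on $\mathbb{C}^N$. So is the average of the dilations for $s=\eta_{\max}$ and $s=1/\rho$,
\begin{equation}\label{eq:g}
g(\vect{u}_1^n)\triangleq\tfrac12\,\eta_{\max}^{-N}f\bigl(\vect{u}_1^n/\sqrt{\eta_{\max}}\bigr)+\tfrac12\,\rho^{N}f\bigl(\sqrt\rho\,\vect{u}_1^n\bigr).
\end{equation}
Almost surely,
\begin{equation}\label{eq:pointwise}
g(\vect{U}_1^n)
\stackrel{(a)}{\geq}\tfrac12\,S^{-N}f\bigl(\vect{U}_1^n/\sqrt S\bigr)
\stackrel{(b)}{\geq}\tfrac12\,S^{-N}f(\vect{V}_1^n),
\end{equation}
where $(a)$ keeps only the term of \eqref{eq:g} that corresponds to $S$, and $(b)$ uses \eqref{eq:domination} and the monotonicity of $f$. The nonnegativity of relative entropy and \eqref{eq:pointwise} now give
\begin{equation}\label{eq:gibbs}
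h(\vect{U}_1^n)\leq\Exp\bigl[-\log g(\vect{U}_1^n)\bigr]\leq\log2+N\,\Exp[\log S]+h(\vect{V}_1^n).
\end{equation}
Cell $0$ has an active user with probability $q$, so \eqref{eq:difference}, \eqref{eq:laws}, and \eqref{eq:gibbs} yield
\begin{equation}
\frac1nI(\vect{X}_{0,1}^n;\vect{Y}_1^n)\leq n_R(1-q)\log\frac1\rho+n_R\,q\log\eta_{\max}+\frac{\log2}{n}.
\end{equation}
Taking the supremum over $Q^n$ and letting $n\to\infty$ proves \eqref{eq:main}.\hfill\IEEEQED

\section{Proof of Corollary~\ref{cor:VKV}}\label{apx:cor}

For the first term of \eqref{eq:main}, we use $\log(1/\rho)\leq\log(\rho^{-3/2})$ and
\begin{equation}\label{eq:first}
1-q=(1-\delta)^{n_T}\leq n_T(1-\delta)\leq(2-\delta)^{n_T}-1,
\end{equation}
where the last step is Bernoulli's inequality.

For the second term, substituting $1+\eta_{\max}\geq2\sqrt{\eta_{\max}}$ and $n_R\Gamma(n_R)=n_R!$ in \eqref{eq:Psi} gives
\begin{equation}
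\Psi\geq n_R\log\eta_{\max}+\log c_{n_R},
\qquad
c_m\triangleq\frac{\pi}{m!}\Bigl(\frac{2m}{e}\Bigr)^m.
\end{equation}
Here $c_1=2\pi/e>1$ and $c_{m+1}/c_m=(2/e)(1+1/m)^m\geq4/e>1$. Hence $\Psi>n_R\log\eta_{\max}$. Since $q>0$, inserting this and \eqref{eq:first} in \eqref{eq:main} proves \eqref{eq:VKV-cor} and \eqref{eq:VKV-thm}.\hfill\IEEEQED

\end{document}
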